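\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
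\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{conj}[equation]{Conjecture}

\begin{document}

\title{Torsion in the $K$-theory of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the integral $K$-theory of the $C^*$-algebra of an extended affine Weyl group into summands indexed by nilpotent orbits, by gluing the Springer correspondence over the alcove. As a consequence, we find all simple root data for which this $K$-theory has torsion. This answers a question of Solleveld on affine Hecke algebras. The first example, in type $D_9$, also disproves a conjecture of Niblo, Plymen and Wright on Langlands duality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$K$-theory of affine Hecke algebras}
Let $G$ be a compact connected Lie group with maximal torus $T$, character lattice $X$ and Weyl group $W$, and put $\tW=X\rtimes W$. The Fourier transform identifies $C^*(\tW)$ with $C(T)\rtimes W$, so the $K$-theory of $C^*(\tW)$ is $K^*_W(T)$. The group algebra of $\tW$ deforms to the affine Hecke algebra $\mathcal H_q$. When $q$ is the order of the residue field of a local field $F$, the completion $C^*_r(\mathcal H_q)$ is Morita equivalent to the Iwahori-spherical summand of $C^*_r(G^\vee(F))$, where $G^\vee$ is the split dual group.

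Kazhdan and Lusztig \cite{KL} classified the simple $\mathcal H_q$-modules in terms of nilpotent orbits. Baum and Nistor \cite{BN} used this to show that the periodic cyclic homology of $\mathcal H_q$ agrees with that of $\CC[\tW]$. Solleveld then took up the integral problem:

\begin{thm}[\cite{So}]\label{solleveld}
\begin{enumerate}
\item For every positive parameter function $q$, there is an isomorphism $K_*(C^*_r(\mathcal H_q))\simeq K^*_W(T)$.
\item This group is free abelian for the root data of $\mathrm{GL}_n$, $\mathrm{SL}_n$, $\mathrm{PGL}_n$, $\SO_n$, $\Sp_{2n}$ and $G_2$.
\end{enumerate}
\end{thm}

Solleveld leaves open whether torsion can occur for any other root datum. We show that it does, and we determine exactly when for simple $G$.

\subsection{A Springer decomposition}
Nilpotent orbits of the complexification $\bG$ correspond to conjugacy classes of homomorphisms $\phi:\SU(2)\to G$. Let $e$ be the nilpotent element attached to $\phi$, let $\cB_e$ be its Springer fibre, and let $Z_\phi\subset G$ be the centralizer of $\phi$.

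For a compact Lie group $Z$, call $s\in Z$ \emph{regular} if the identity component of its centralizer $Z(s)$ is a torus. The regular conjugacy classes form an orbifold $\cO(Z)$, with isotropy group $\pi_0Z(s)$ at $s$. An irreducible representation of $\pi_0Z_\phi(s)$ is \emph{principal} if it occurs in $H_*(\cB_e^s;\CC)$. We write $K^*(\cO(Z_\phi))^{\pr}$ for the $K$-theory of those vector bundles whose fibres have only principal constituents.

\begin{thm}\label{decomposition}
For every compact connected Lie group $G$, the group $K^*(\cO(Z_\phi))^{\pr}$ is a direct summand of $K^*(\cO(Z_\phi))$, and there is an isomorphism
$$K^*_W(T)\simeq\bigoplus_{[\phi]}K^*(\cO(Z_\phi))^{\pr}.$$
\end{thm}

The strategy comes from Li's description of character sheaves \cite{Li}, which builds on \cite{LN}. There, a category attached to $\bG/\bG$ is cut along the faces of the alcove. On each face it is split into generalized Springer blocks, compatibly with parabolic restriction, and each block is then reassembled into a crystallographic group. We use the same three steps on $K^*_W(T)$. On each face the Springer correspondence gives a unitriangular change of basis, so no torsion is lost. We reassemble by nilpotent orbit rather than by cuspidal datum, which produces crystallographic groups of much smaller rank than $\tW$.

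\subsection{Torsion}
Put $h=(\frac12,\dots,\frac12)\in\RR^j$, and consider the lattices
$$D_j=\{x\in\ZZ^j:\textstyle\sum x_i\in2\ZZ\},\qquad \ZZ^j,\qquad D_j^+=D_j+\ZZ h\ \ (j\text{ even}),\qquad D_j^*=\ZZ^j+\ZZ h.$$
For $j=n$ these are the cocharacter lattices of $\Spin(2n)$, $\SO(2n)$, the half-spin group and $\PSO(2n)$. For $G$ of type $D_n$ we use the following notation:
\begin{itemize}
\item $\Lambda_j\subset\RR^j$ is the lattice of the same kind as the cocharacter lattice of $G$;
\item $P_j\simeq(\ZZ/2)^{j-1}$ is the group of sign changes of an even number of coordinates;
\item $p_j(n)$ is the number of partitions of $n$ with exactly $j$ odd parts, all distinct, and arbitrary even parts.
\end{itemize}
Our main theorem is the following.

\begin{thm}\label{main}
Let $G$ be simple.
\begin{enumerate}
\item If $G$ is not of type $D$, then $K^*_W(T)$ is free abelian.
\item If $G$ is of type $D_n$, then for $i=0,1$,
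$$\Tors K^i_W(T)\simeq\bigoplus_{j\geq3}\big(\Tors K^i_{P_j}(\RR^j/\Lambda_j)\big)^{\oplus p_j(n)}.$$
\item The group $K^*_W(T)$ has torsion exactly in the following cases:
\begin{itemize}
\item $G$ is $\Spin(2n)$ or $\PSO(2n)$, with $n\geq9$ odd or $n\geq16$ even;
\item $G$ is a half-spin group of rank $n\geq36$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{cor}\label{hecke}
For simple $G$, the group $K_*(C^*_r(\mathcal H_q))$ has torsion exactly in the cases listed in Theorem~\ref{main}(3). For $G=\PSO(18)$ we have $\Tors K_0=\ZZ/2$ and $\Tors K_1=0$. In particular $K_0(C^*_r(\Spin_{18}(F)))$ contains an element of order $2$, for every non-archimedean local field $F$.
\end{cor}

\begin{rmk}
The only part of Theorem~\ref{solleveld} that we use is (1), and only to deduce Corollary~\ref{hecke}. Springer representations were used by Reeder \cite{Re1}, and then in \cite{So}, to study induction from parabolic subgroups of $W$. The group $D_3\rtimes P_3$ is the space group $F222$, and the $\ZZ/2$ in its $K$-theory is known in band theory \cite{SSG}. To our knowledge, torsion has not been found before for an affine Weyl group or an affine Hecke algebra.
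\end{rmk}

\begin{eg}
We list the summands of Theorem~\ref{decomposition} in small cases, starting from the zero orbit, and then give the first examples of torsion.
\begin{itemize}
\item $G=\SU(2)$: the summands are $\ZZ$ and $\ZZ^2$.
\item $G=\SU(3)$: the summands are $\ZZ$, $K^*(S^1)$ and $\ZZ^3$.
\item $G=G_2$: the summands are $\ZZ,\ZZ,\ZZ,\ZZ^4,\ZZ$.
\item $G=\PSO(18)$: all the torsion comes from the orbit $(5,5,3,3,1,1)$.
\item $G=\PSO(22)$ and $\PSO(26)$: the torsion of $K^0_W(T)$ is $(\ZZ/2)^2$ and $(\ZZ/2)^5$ respectively.
\end{itemize}
\end{eg}

\subsection{Relation to Langlands duality}
Let $T^\vee$ be the dual torus. Niblo, Plymen and Wright \cite{NPW1} proved a Poincar\'e duality isomorphism between $K^i_W(T)$ and the $K$-homology group $K_i^W(T^\vee)$. By the universal coefficient theorem, $K^i_W(T)$ and $K^i_W(T^\vee)$ have the same rank, and
\begin{equation}\label{duality}
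\Tors K^i_W(T)\simeq\Tors K^{i+1}_W(T^\vee).
\end{equation}
In types $A_n$ and $E_6$ they found that the equality of ranks comes from homotopy equivalences, and they proposed:

\begin{conj}[\cite{NPW2}]\label{npw}
For $G$ semisimple and $w\in W$, the sectors $T^w/Z_W(w)$ and $(T^\vee)^w/Z_W(w)$ are homotopy equivalent.
\end{conj}

\begin{cor}\label{counter}
For the dual pair $\Spin(18)$, $\PSO(18)$, the groups $K^0_W(T)$ and $K^0_W(T^\vee)$ are not isomorphic, and Conjecture~\ref{npw} is false.
\end{cor}

\section{Preliminaries on equivariant $K$-theory}

All our orbifolds are quotients by finite groups and have the equivariant homotopy type of finite complexes. We use $K$-theory without support conditions, and we write $R(A)$ for the representation ring of a finite group $A$.

\subsection{Gluing}
Suppose that two such quotients map to a finite simplicial complex $B$. Suppose that over each open subset of $B$ we have an additive functor from vector bundles on the first to vector bundles on the second, compatible with restriction and defined for continuous families of bundles. It induces maps of $K$-theory spectra, hence maps of Mayer--Vietoris sequences. The same holds if a category of bundles is replaced by a natural direct factor.

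\begin{lem}\label{gluing}
If the functor induces an isomorphism on $K^*$ over the open star of every simplex, then it induces an isomorphism over $B$.
\end{lem}

\begin{proof}
The open stars of the vertices cover $B$, and their nonempty intersections are open stars of simplices. Induct on the number of stars, using the five lemma.
\end{proof}

\subsection{The orbifold of regular classes}
We recall the alcove picture for a disconnected compact Lie group $Z$; see \cite[IV.4]{BtD} and \cite{MW}. Fix $\sigma\in Z$ and a maximal torus $S$ of $Z(\sigma)^0$. Every element of $Z^0\sigma$ is conjugate into $S\sigma$, and the group $N_\sigma=N_Z(S\sigma)/S$ is finite. We put
$$\cO(Z,\sigma)=[(S\sigma)^{\mathrm{reg}}/N_\sigma],$$
and we let $\cO(Z)$ be the disjoint union of these orbifolds over the conjugacy classes of $\pi_0Z$.

The singular elements of $S\sigma$ lift to the walls of an affine Weyl group acting on $\Lie S$. Hence $\cO(Z,\sigma)=[C/\Gamma]$, where $C$ is an open alcove and $\Gamma=\Gamma(Z,\sigma)$ is the orbifold fundamental group. Let $\fa$ be the space of $\sigma$-invariants in the centre of $\Lie Z$. Then $C$ is the product of $\fa$ with a bounded convex set, and $\Gamma$ acts by isometries that respect this product.

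\begin{lem}\label{alcove}
We have $K^*(\cO(Z,\sigma))\simeq K^*_\Gamma(\fa)$, and $\Gamma$ is the fundamental group at $\sigma$ of the free loop space $LBZ$. There is a natural exact sequence
$$0\to\pi_1(Z^0)_\sigma\to\Gamma\to Z_{\pi_0Z}(\sigma)\to1,$$
where the first term denotes coinvariants. For $\sigma=1$ we have $\Gamma=\pi_1(Z^0)\rtimes\pi_0Z$.
\end{lem}

\begin{proof}
The bounded factor of $C$ contracts equivariantly to its barycentre, which gives the first statement. The space $LBZ$ is the Borel construction for the conjugation action of $Z$ on itself. The singular elements have codimension at least $3$, so removing them does not change $\pi_1$. What remains maps to $\cO(Z)$ with fibres of the form $BS$, which are simply connected. The exact sequence comes from the fibration $Z\to LBZ\to BZ$, which has a section through $\sigma=1$.
\end{proof}

Thus $\Gamma$ is trivial for compact symplectic groups. For $Z=\Or(2)$ and $\det\sigma=1$, it is the infinite dihedral group $D_\infty$ acting on the line $\fa$. In all other cases with $Z=\Or(m)$ we have $\fa=0$, and $\Gamma$ has order $2$ for $m=1$ and order $4$ for $m\geq2$.

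\subsection{Crystallographic groups without torsion}

\begin{prop}\label{free}
Let $\Gamma$ be a virtually abelian group acting properly and cocompactly by isometries on a Euclidean space $\fa$, possibly with a finite kernel. Then $K^*_\Gamma(\fa)$ is free abelian in each of the following cases.
\begin{enumerate}
\item $\Gamma$ acts by translations.
\item $\dim\fa\leq1$.
\item $\Gamma$ has a normal subgroup $R$ that acts faithfully as a product of $\dim\fa$ infinite dihedral groups, each acting in the standard way on one coordinate.
\item $\Gamma=\Lambda\rtimes P$ and $\fa=\Lambda\otimes\RR$, where the finite group $P$ permutes a basis of $\Lambda$ up to signs.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Clifford theory for the kernel, $K^*_\Gamma(\fa)$ is a sum of $K$-groups of tori, twisted by classes in $H^2(\ZZ^k;U(1))$. The image of such a class in $H^3(\ZZ^k;\ZZ)$ vanishes, because this group injects into real cohomology.

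(2) The case $\fa=0$ is clear. By (1) we may assume that $\fa/\Gamma$ is an interval. Let $A$ be the kernel and $A_0,A_1$ the stabilizers of the endpoints. Then $K^0$ and $K^1$ are the kernel and cokernel of $R(A_0)\oplus R(A_1)\to R(A)$. Since $[A_k:A]=2$, the image of $R(A_k)$ is spanned by the sums of the $A_k$-orbits in $\mathrm{Irr}(A)$. Form the bipartite graph whose edges are the elements of $\mathrm{Irr}(A)$ and whose vertices are the $A_0$-orbits and the $A_1$-orbits. The cokernel is $H^1$ of this graph, which is free.

(3) Write $\Gamma=R\rtimes\Omega$, where $\Omega$ is the finite stabilizer of a fundamental cube for $R$. For a closed face $f$ of the cube, let $R_f\subset R$ be its pointwise stabilizer. Send a $\Gamma$-bundle $\cV$ to the $\Omega$-bundle on $\coprod_f f$ whose restriction to $f$ is the sign-isotypic part of $\cV|_f$ for $R_f$.

We check the hypothesis of Lemma~\ref{gluing} at a point $x$ in the interior of a face $g$. The stabilizer of $x$ is $R_g\rtimes\Omega_x$. Its irreducible representations are induced from $\epsilon_f\otimes\tau$. Here $f\supset g$, the character $\epsilon_f$ is $-1$ exactly on the reflections that fix $f$, and $\tau$ is an irreducible representation of the stabilizer of $f$ in $\Omega_x$. This representation is sent to $\tau$ on the orbit of $f$, plus terms on larger faces. So the local map is unitriangular, and $K^*_\Gamma(\fa)\simeq K^*_\Omega(\coprod_f f)$. Contracting each face to its barycentre shows that this group is free.

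(4) The torus $\fa/\Lambda$ is a product of pointed circles permuted by $P$. It therefore splits stably and equivariantly into spaces induced from representation spheres of subgroups of $P$. The equivariant $K$-theory of a real representation sphere of a finite group is free \cite{Kar}.
\end{proof}

\section{Proof of Theorem~\ref{decomposition}}

For $t\in T$, let $G_t$, $\bG_t$ and $W_t$ denote its centralizers in $G$, $\bG$ and $W$. They may be disconnected, and $W_t$ need not be a reflection group. Let $\cB^{(t)}\subset\cB^t$ be the $\bG_t$-orbit of a fixed Borel subgroup containing $T$. We use the standard modules of Kazhdan--Lusztig and Ginzburg at $q=1$.

\begin{thm}[\cite{Ka,KL,CG}; see \cite{Re2,ABPS} for general $\bG$]\label{standard}
Fix $\phi$, and let $\sigma$ and $S$ be as above for $Z=Z_\phi$. There is an $N_\sigma$-equivariant vector bundle $\bE$ on $S\sigma$, with a commuting action of $\tW$, such that:
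\begin{enumerate}
\item the fibre $\bE_s$ is $H_*(\cB_e^s;\CC)$, and the stabilizer of $s$ acts on it through $\pi_0Z_\phi(s)$;
\item the generalized eigencharacters of $X$ on $\bE_s$ are the points of $T$ conjugate to $s$;
\item for $s=t\in T$, the generalized $t$-eigenspace is $H_*(\cB^{(t)}_e;\CC)$, and $W_t$ acts on it by the Springer representation of $\bG_t$, up to the sign character.
\end{enumerate}
\end{thm}

Concretely, let $D$ be the Zariski closure of the group generated by $S\sigma$. Then $\bE$ is the $R(D)$-module $K^D(\cB_e)\otimes\CC$, on which $\tW$ acts by convolution. Its fibres are computed by the localization theorem. They have constant dimension, because $\cB_e^s$ has no odd homology \cite{DLP} and its Euler characteristic is the Lefschetz number of $s$ on $\cB_e$.

\begin{lem}\label{summand}
Every vector bundle on $\cO(Z_\phi)$, or on an open subset of it, is canonically the sum of a bundle with only principal constituents and a bundle with none.
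\end{lem}

\begin{proof}
Let $s'\in Ss$ be close to $s$, so that $A'=\pi_0Z_\phi(s')$ is a subgroup of $A=\pi_0Z_\phi(s)$. We must show that restriction from $A$ to $A'$ preserves both kinds of representations. For principal ones this holds because $\bE$ is a vector bundle.

Put $H=\bG_s^0$ and $A_H(e)=\pi_0Z_H(e)$, a normal subgroup of $A$. The variety $\cB^s$ is a disjoint union of copies of the flag variety $\cB^H$, and $\pi_0\bG_s$ permutes them freely. Hence $\bE_s$ is a multiple of the representation induced from $H_*(\cB^H_e)$. So $\rho\in\mathrm{Irr}(A)$ is principal if and only if $\rho|_{A_H(e)}$ has a constituent in common with $H_*(\cB_e^H)$. The same applies to $s'$ and the Levi subgroup $L=\bG_{s'}^0$ of $H$. The claim for non-principal $\rho$ now follows from Proposition~\ref{restriction}.
\end{proof}

The next statement is the input on each face of the alcove. We write $R(A)^{\pr}$ for the span of the principal representations.

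\begin{prop}\label{local}
Let $t\in T$, and let $e$ run over the nilpotent $\bG_t$-orbits in $\Lie\bG_t$. The map
$$R(W_t)\to\bigoplus_eR(\pi_0Z_{\bG_t}(e))^{\pr},\qquad\pi\mapsto\big((\pi\otimes H_*(\cB_e^{(t)}))^{W_t}\big)_e,$$
is an isomorphism.
\end{prop}

\begin{proof}
Up to duality and the sign character, this map takes the stalks of the $\pi$-isotypic summand of the Springer sheaf of $\bG_t$. That summand is a simple equivariant perverse sheaf $\mathrm{IC}(e,\rho)$. The Springer correspondence is a bijection from $\mathrm{Irr}(W_t)$ to the pairs $(e,\rho)$ with $\rho$ occurring in the top homology of $\cB^{(t)}_e$; see \cite{ABPS} for the disconnected case. By \cite[Theorem 24.8]{Lu2} and the description of $\bE_t$ as an induced representation, these $\rho$ are exactly the principal ones. The stalk of $\mathrm{IC}(e,\rho)$ is $\rho$ at $e$, and it vanishes outside the closure of the orbit of $e$. Hence the matrix of the map is unitriangular.
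\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}]
The first assertion is Lemma~\ref{summand}. Put $\cO=\coprod_{[\phi]}\cO(Z_\phi)$. It maps to $T/W$ by taking the conjugacy class of $s$ in $G$. For a $W$-stable open set $U\subset T$, let $\cO_U$ be the preimage of $U/W$.

\emph{The functor.} By Theorem~\ref{standard}(2), the eigenvalues of $X$ on $\bE_s$ have absolute value $1$. Triangularizing a basis of $X$ by unitary matrices gives a bound $\|\lambda\|\leq c(1+|\lambda|)^d$ for $\lambda\in X$ acting on $\bE_s$, uniformly in $s$. So Fourier series define an action of $C^\infty(T)\rtimes W$ on $\bE$ by continuous endomorphisms. On $\bE_s$ this action depends only on finite jets at the points conjugate to $s$. For a smooth $W$-equivariant bundle $\cV$ on $U$, put
$$\Psi(\cV)_s=\big(C^\infty(U,\cV)\otimes_{C^\infty(U)}\bE_s\big)^W.$$
Near a $W$-orbit, $\cV$ is the image of a smooth equivariant idempotent on a trivial bundle $U\times V$. Then $\Psi(\cV)$ is the image of a continuous idempotent on $(V\otimes\bE)^W$. Hence $\Psi(\cV)$ is a vector bundle on $\cO_U$ with only principal constituents. The construction is additive, commutes with restriction, and applies to continuous families of smooth bundles. We obtain maps
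$$\Psi:K^*_W(U)\to K^*(\cO_U)^{\pr}.$$

\emph{The local calculation.} Choose a fine $W$-triangulation of $T$ that refines the alcove decomposition and descends to a triangulation of $T/W$. Let $t$ be the barycentre of a simplex, and let $U$ be the $W$-saturation of its open star. Then $K^0_W(U)=R(W_t)$ and $K^1_W(U)=0$.

Every $s$ in the star satisfies $G_s\subset G_t$. By the slice theorem, the points of $\cO_U$ are the $G_t$-classes of pairs $(\phi,t\exp x)$. Here $\phi:\SU(2)\to G_t$, and $x$ is a regular element of $\Lie Z_\phi(t)$ lying in a fixed star-shaped invariant neighbourhood of $0$ in $\Lie G_t$. Therefore $\cO_U$ has one component for each nilpotent $\bG_t$-orbit $e$. This component is $[C_e/A_e]$, where $C_e$ is the intersection of that neighbourhood with an open Weyl chamber of $Z_\phi(t)$, and
$$A_e=\pi_0Z_\phi(t)=\pi_0Z_{\bG_t}(e).$$
By radial scaling, $C_e$ is equivariantly homotopy equivalent to the chamber, which is convex. So $K^0(\cO_U)=\bigoplus_eR(A_e)$ and $K^1(\cO_U)=0$.

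The bundles $\bE$ and $\Psi(\cV)$ extend equivariantly to the vertex $t$ of the chamber. Their classes in $R(A_e)$ can therefore be read off at $t$. By Theorem~\ref{standard}(3), $\Psi$ is the isomorphism of Proposition~\ref{local}. Lemma~\ref{gluing} finishes the proof.
\end{proof}

\section{Even sign changes on tori}

In this section $\Lambda\subset\RR^j$ is one of the four lattices of the introduction, and we put $E^*(\Lambda)=K^*_{P_j}(\RR^j/\Lambda)$.

\begin{prop}\label{small}
\begin{enumerate}
\item $E^*(\Lambda)$ is free if $j\leq2$, if $\Lambda=\ZZ^j$, or if $\Lambda=D_4^+$.
\item The space $M_\Lambda=(\RR^3/\Lambda)/P_3$ is simply connected for $\Lambda=D_3$ and has fundamental group $\ZZ/2$ for $\Lambda=D_3^*$. Moreover $\Tors E^0(D_3)=0$ and $\Tors E^0(D_3^*)=\ZZ/2$.
\item $E^1(D_4^*)$ and $E^1(D_6^+)$ have torsion.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
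(1) We apply Proposition~\ref{free}(4). For $j\leq2$ the group $P_j$ acts by scalars $\pm1$, and the case of $\ZZ^j$ is clear. The eight vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ with an even number of minus signs are permuted by $P_4$. Up to sign they form an orthonormal basis of $D_4^+$.

(2) The nontrivial elements of $P_3$ are the half-turns about the coordinate axes. So $M_\Lambda$ is a closed orientable $3$-manifold. By \cite{Ar}, its fundamental group is the quotient of $\Lambda\rtimes P_3$ by the subgroup generated by the elements with a fixed point. That subgroup is $\Lambda'\rtimes P_3$, where $\Lambda'$ is spanned by the vectors of $\Lambda$ having a zero coordinate. We have $\Lambda'=D_3$ for $\Lambda=D_3$, and $\Lambda'=\ZZ^3$ for $\Lambda=D_3^*$. This gives $\pi_1(M_\Lambda)$. By Poincar\'e duality, $H^2(M_\Lambda;\ZZ)$ is $0$ and $\ZZ/2$ respectively.

The equivariant Atiyah--Hirzebruch spectral sequence gives an exact sequence
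$$0\to H^2_{\mathrm{Br}}\to E^0(\Lambda)\to H^0_{\mathrm{Br}},$$
where $H^*_{\mathrm{Br}}$ is Bredon cohomology with coefficients in representation rings. The group $H^0_{\mathrm{Br}}$ is free. Cells of dimension $2$ and $3$ have trivial stabilizers, so $H^2_{\mathrm{Br}}$ is a quotient of $H^2(M_\Lambda;\ZZ)$. Hence $\Tors E^0(D_3)=0$, and $\Tors E^0(D_3^*)$ has order at most $2$.

For $\Lambda=D_3^*$, let $\mathcal L$ be the nontrivial line bundle on $M_\Lambda$. The class $[\mathcal L]-1$ is torsion, since its Chern character vanishes. If its pullback to $E^0(\Lambda)$ were zero, then taking determinants would give a nowhere vanishing invariant section of the pullback of $\mathcal L$. This section would descend to $M_\Lambda$, which is impossible.
\end{proof}

For (3) we need another model. Let $D_\infty=\langle s_0,s_1\rangle$ act on $\RR$ by $s_0(x)=-x$ and $s_1(x)=1-x$. Let $\chi_k$ be the character with $\chi_k(s_k)=-1$ and $\chi_k(s_{1-k})=1$, and let $\omega(x)=\frac12-x$. The dihedral group of order eight
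$$\Delta=N\rtimes\langle\omega\rangle,\qquad N=\langle\chi_0,\chi_1\rangle,$$
acts on $\mathfrak A=C_0(\RR)\rtimes D_\infty$, with the characters acting by the dual action. Put $H=\langle\chi_1\rangle$ and $Y=\Delta/H$. The Klein four-group $\Theta=\langle\chi_0\chi_1,\omega\rangle$ acts simply transitively on $Y$. Let $J_j$ be the join of $j$ copies of $Y$.

\begin{lem}\label{join}
For $j$ even, $\Tors E^1(D_j^+)\simeq\Tors K^1_\Delta(J_j)$ and $\Tors E^1(D_j^*)\simeq\Tors K^1_\Theta(J_j)$.
\end{lem}

\begin{proof}
Extend $\chi_0,\chi_1$ to $D_\infty^j$ by taking products, and let $\omega$ act diagonally on $\RR^j$. Since $j$ is even, $-1\in P_j$, and
$$D_j^+\rtimes P_j=(\ker\chi_0\cap\ker\chi_1)\rtimes\langle\omega\rangle,\qquad D_j^*\rtimes P_j=\ker(\chi_0\chi_1)\rtimes\langle\omega\rangle.$$
By the imprimitivity theorem, $E^*(\Lambda)=K_*(\mathfrak A^{\otimes j}\rtimes\Delta')$, where $\Delta'=\Delta$ in the first case and $\Delta'=\Theta$ in the second.

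We compute $\mathfrak A$ in the tensor triangulated category $KK^\Delta$ \cite{MN}. It contains the ideal
$$I=C_0(\RR\setminus\tfrac12\ZZ)\rtimes D_\infty\simeq C_0\big((0,\tfrac12)\big)\otimes\mathcal K(\ell^2D_\infty).$$
The group $\Delta$ acts on $\ell^2D_\infty$ by a linear representation, and it acts on the interval by the flip through $\Delta/N$. Put $L=I[1]$. The Thom isomorphism gives $L\otimes L\simeq\CC$. Also $L|_H\simeq\CC$, so $L\otimes C(Y)\simeq C(Y)$. The quotient $\mathfrak A/I$ is a sum of four copies of $\mathcal K$, indexed by the characters of $\langle s_0\rangle$ and of $\langle s_1\rangle$. It is equivariantly Morita equivalent to $C(Y)$.

Thus $\mathfrak A$ is the fibre of a morphism $\partial\in KK^\Delta(C(Y),L)\simeq R(H)$. An $H$-invariant minimal projection in one of the four summands extends to a rank one invariant projection near the corresponding endpoint. So $\partial$ is the boundary class of $C_0([0,\varepsilon))\to\CC$ times a character of $H$, and this is a unit of $R(H)$. After an automorphism of $C(Y)$, the morphism $\partial$ is therefore $\mathrm{id}_L$ tensored with the transfer $C(Y)\to\CC$.

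The transfer is dual to the unit map $\CC\to C(Y)$. The cofibre of the unit map is $C_0(cY)[1]$, where $cY$ is the open cone on $Y$. Hence $\mathfrak A\simeq L\otimes(C_0(cY)[1])^\vee$. Since $(cY)^j=cJ_j$ and $j$ is even, $\mathfrak A^{\otimes j}\simeq C_0(cJ_j)^\vee$. So $E^*(\Lambda)$ is the $K$-homology of $C_0(cJ_j)\rtimes\Delta'$. By the universal coefficient theorem, $\Tors E^1(\Lambda)$ is isomorphic to the torsion of $K_0(C_0(cJ_j)\rtimes\Delta')$. Finally, there is an exact sequence
$$0\to K^1_{\Delta'}(J_j)\to K_0(C_0(cJ_j)\rtimes\Delta')\to R(\Delta'),$$
and $R(\Delta')$ is free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}\textup{(3)}]
The complex $J_j$ has dimension $j-1$ and is $(j-2)$-connected.

The group $\Theta$ acts freely on $J_4$, so $H_2(J_4/\Theta;\ZZ)=H_2(\Theta;\ZZ)=\ZZ/2$. Hence $H^3(J_4/\Theta;\ZZ)$ has torsion. As $J_4/\Theta$ has dimension $3$, this group embeds in $K^1(J_4/\Theta)$.

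Now let $J=J_6$. The fixed set $J^H$ is a sphere $S^5$, on which $N/H$ acts antipodally. The points of $J$ with nontrivial stabilizer form $\Delta\times_NS^5$. The group $K^*_N(S^5)$ is the sum of two copies of $K^*(\RR P^5)$, one for each character of $H$. Comparing the long exact sequences of the singular set in $J$ and of its image in $J/\Delta$, we get an exact sequence
$$K^0_\Delta(J)\to K^0(\RR P^5)\to K^1(J/\Delta)\to K^1_\Delta(J).$$
The first map restricts to $S^5$ and takes the part on which $H$ acts by the sign. Its target is generated by the two characters of $N$ that are nontrivial on $H$. One of them extends to $\Delta$, and the other is the sign part of the two-dimensional irreducible representation of $\Delta$. So the first map is onto, and $K^1(J/\Delta)$ embeds in $K^1_\Delta(J)$.

Next, $H^5(J/\Delta;\ZZ)$ embeds in $K^1(J/\Delta)$. Indeed, it is the top cohomology group, and the only differentials that could hit it start from $H^0$ and $H^2$. These consist of permanent cycles, the latter because its classes come from line bundles.

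It remains to find torsion in $H_4(J/\Delta;\ZZ)$. The space $J/\Delta$ is the homotopy pushout of the Borel construction $J_{h\Delta}$ and $\RR P^5$ along $(S^5)_{hN}$. Both $J$ and $S^5$ are $4$-connected, and $H_4(\RR P^5;\ZZ)=0$. So the cokernel of $H_4(N;\ZZ)\to H_4(\Delta;\ZZ)$ embeds in $H_4(J/\Delta;\ZZ)$. By the K\"unneth formula, $H_4(N;\ZZ)\simeq(\ZZ/2)^2$ has a basis whose two elements are exchanged by $\omega$. Its image is therefore cyclic. Since $H_4(\Delta;\ZZ)\simeq(\ZZ/2)^2$, the cokernel is finite and nonzero. Lemma~\ref{join} now gives both claims.
\end{proof}

\section{Proof of the main theorem and its corollaries}

By Theorem~\ref{decomposition} and Lemma~\ref{alcove}, $K^*_W(T)$ is the sum of the principal parts of the groups $K^*_\Gamma(\fa)$. Here $\Gamma=\Gamma(Z,\sigma)$, the group $Z$ runs over the $Z_\phi$, and $\sigma$ runs over the conjugacy classes of $\pi_0Z$. Each principal part is a direct summand of $K^*_\Gamma(\fa)$. We take the groups $Z_\phi$ from \cite[\S13.1]{Ca} and \cite[\S\S6.1, 8.4]{CM}.

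We will use one remark on central quotients. Let $H$ be a compact Lie group with a central involution $-1$. The map $H/H\to(H/\pm1)/H$ of adjoint quotients is a double cover, with deck transformation $s\mapsto-s$. The further map to the adjoint quotient of $H/\pm1$ is onto on fundamental groups. It follows that:
\begin{itemize}
\item[($*$)] a normal subgroup of $\Gamma(H,\sigma)$ has normal image in $\Gamma(H/\pm1,\sigma)$, provided that the deck transformation either moves the component of $\sigma$ or preserves the subgroup.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Type $A$.} Here $Z$ is generated by $Z^0$ and the centre of $G$. So $\Gamma$ acts on $\fa$ by translations, and Proposition~\ref{free}(1) applies.

\emph{Exceptional types.} The centre of $\Lie Z$ has dimension at most $1$, except for the orbit $D_4(a_1)$ in $E_6$ and the orbit $A_4+A_1$ in $E_7$. In these two cases $Z^0$ is a $2$-torus. For either isogeny type, $\pi_0Z$ is $S_3$ and $\ZZ/2$ respectively, and it acts faithfully on $Z^0$, as the relative Weyl group of the Bala--Carter Levi subgroup.

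So Proposition~\ref{free}(2) applies, unless we are in one of these two cases with $\sigma\in Z^0$. Then $K^*_\Gamma(\fa)=K^*_{\pi_0Z}(Z^0)$. For $S_3$, the torus $Z^0$ is equivariantly the maximal torus of a group of type $A_2$, which was treated above. For $\ZZ/2$, every lattice has a basis permuted up to signs, so Proposition~\ref{free}(4) applies.

\emph{Type $C$.} Here $Z$ is $H$ or $H/\pm1$, where $H$ is a product of orthogonal and symplectic groups. Then $\Gamma(H,\sigma)=\prod_i\Gamma_i$, with one group for each factor of $H$. Let $\mathcal I$ be the set of factors $\Or(2)$ on which $\sigma$ has determinant $1$. Then $\fa=\RR^{\mathcal I}$, and $\Gamma_i=D_\infty$ for $i\in\mathcal I$. By ($*$), the image of $\prod_{i\in\mathcal I}\Gamma_i$ is normal in $\Gamma$. So Proposition~\ref{free}(3) applies.

\emph{Types $B$ and $D$.} Let $G$ be isogenous to $\SO(r)$, and let $m_i$ be the multiplicity of the part $i$ in the partition of $e$. The centralizer of $\phi$ in $\Or(r)$ is
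$$H=\prod_{i\text{ odd}}\Or(m_i)\times\prod_{i\text{ even}}\Sp(m_i),$$
where $\Or(m_i)$ acts on $\RR^r$ through $i$ copies of its standard representation. Lift $\sigma$ to $\Spin(r)$ and project it to $H$. Define $\Gamma_i$ and $\mathcal I$ as in type $C$. The inclusion $H\subset\Or(r)$ induces a homomorphism
$$\psi:\Gamma(H,\sigma)\to\Gamma(\Or(r),\sigma)=\pi_1\SO(r)\times\pi_0\Or(r)\simeq(\ZZ/2)^2.$$
For $i$ odd and $m_i\geq2$, the inclusion of $\Or(m_i)$ is onto on $\pi_0$ and on $\pi_1$. By Lemma~\ref{alcove}, $\psi$ then maps $\Gamma_i$ onto $(\ZZ/2)^2$.

Let $Z_{\mathrm{ad}}$ be the image of $Z$ in the adjoint group, and let $\overline\Gamma$ be the image of $\Gamma$ in $\Gamma(Z_{\mathrm{ad}},\sigma)$. The kernel of $\Gamma\to\overline\Gamma$ is the image of the centre of $G$, which acts trivially on $\bE$. So the principal part of $K^*_\Gamma(\fa)$ is a direct summand of $K^*_{\overline\Gamma}(\fa)$.

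If $\widetilde Z$ is the centralizer of $\phi$ in $\Spin(r)$, then $LB\widetilde Z$ is the homotopy fibre product of $LBH$ and $LB\Spin(r)$ over $LB\Or(r)$. Since $LB\Spin(r)$ is simply connected, $\ker\psi$ is the image of $\Gamma(\widetilde Z,\sigma)$. Hence $\ker\psi$ maps into $\overline\Gamma$. Moreover $\overline\Gamma$ is a subgroup of $\Gamma(H,\sigma)$ for $r$ odd, and of $\Gamma(H/\pm1,\sigma)$ for $r$ even. There are three cases.

(a) \emph{Some odd part $k$ has odd multiplicity.} This always holds in type $B$. The element $-1\in\Or(m_k)$ gives a central involution $d\in\Gamma(H,\sigma)$ of determinant $-1$. For $i\in\mathcal I$, exactly one of the two conjugacy classes of reflections in $\Gamma_i=D_\infty$ has image $\psi(d)$. It generates a normal infinite dihedral subgroup $\Gamma_i'$. Put
$$R=\Big\{g\,d^{\,\varepsilon(g)}:g\in\prod_{i\in\mathcal I}\Gamma_i'\Big\},\qquad\text{where }\det g=(-1)^{\varepsilon(g)}.$$
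This is a normal subgroup of $\Gamma(H,\sigma)$ contained in $\ker\psi$. The map $s\mapsto-s$ moves the component of $\sigma$, because it changes the determinant in $\Or(m_k)$. By ($*$), Proposition~\ref{free}(3) applies to $\overline\Gamma$ and the image of $R$.

(b) \emph{All multiplicities are even, and some odd part $k$ does not lie in $\mathcal I$.} Then $\Gamma_k$ has order $4$, so $\psi|_{\Gamma_k}$ is an isomorphism. Put
$$R=\ker\psi\cap\Big(\Gamma_k\times\prod_{i\in\mathcal I}\Gamma_i\Big).$$
This normal subgroup projects isomorphically onto $\prod_{i\in\mathcal I}D_\infty$. The map $s\mapsto-s$ preserves each $\Gamma_i$ and preserves $\ker\psi$, so it preserves $R$. Again Proposition~\ref{free}(3) applies.

(c) \emph{Every odd part lies in $\mathcal I$.} Then $G$ has type $D_n$ and every odd part has multiplicity $2$. Put $j=|\mathcal I|$. For $j=0$ we have $\fa=0$, and there is no torsion. Let $j\geq1$. Halving the multiplicities shows that there are $p_j(n)$ such orbits.

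The group $Z^0_{\mathrm{ad}}$ is the quotient by $\pm1$ of the product of $\SO(2)^j$ with symplectic groups. So $\pi_1(Z^0_{\mathrm{ad}})=D_j^*$. The map to $\pi_1\PSO(2n)=D_n^*/D_n$ sends each standard basis vector to the vector class, because the parts in $\mathcal I$ are odd. It sends $h$ to a spinor class. Hence it is onto, with kernel $D_j$. It follows that the centre of $G$ lies in $Z^0$, that $\sigma\in Z^0$, and that $\pi_0Z=P_j$. It also follows that $\pi_1(Z^0)=\Lambda_j$, after a sign change of one coordinate if necessary in the half-spin case.

Thus $\Gamma=\Lambda_j\rtimes P_j$ and $K^*_\Gamma(\fa)=E^*(\Lambda_j)$. The generic isotropy group is trivial, so the non-principal summand of any bundle has rank zero. All of $E^*(\Lambda_j)$ is therefore principal. It is free for $j\leq2$ by Proposition~\ref{small}(1). This proves parts (1) and (2) of the theorem.

For part (3), note that for $j\geq1$ we have $p_j(n)\neq0$ if and only if $n\geq j^2$ and $n\equiv j\pmod2$. We now apply Proposition~\ref{small}. There is no torsion for $\SO(2n)$. For $\PSO(2n)$, the term $j=3$ gives torsion for odd $n\geq9$, the term $j=4$ gives torsion for even $n\geq16$, and for the remaining $n$ the sum is empty. The same answer holds for $\Spin(2n)$ by \eqref{duality}. For half-spin groups $n$ is even, the term $j=4$ vanishes, and the term $j=6$ gives torsion as soon as $n\geq36$.
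\end{proof}

\begin{proof}[Proof of Corollary~\ref{hecke}]
The first statement follows from Theorems~\ref{main} and~\ref{solleveld}(1). For $n=9$ the only term is $j=3$, and $p_3(9)=1$. By Proposition~\ref{small}(2), $\Tors K^0_W(T)$ is $\ZZ/2$ for $\PSO(18)$ and $0$ for $\Spin(18)$. By \eqref{duality}, $\Tors K^1_W(T)=0$ for $\PSO(18)$. The last statement follows because $\Spin_{18}$ is dual to $\PSO_{18}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{counter}]
The statement on $K^0$ was just proved. Let $w\in W(D_9)$ be a permutation of the coordinates with cycle type $(5,3,1)$. In $\SO(18)$, the fixed set $T^w$ is the $3$-torus of elements that are constant on each cycle. Since $w$ fixes a coordinate, no $t$ satisfies $w(t)=-t$. So the fixed set in $\PSO(18)$ is the image of this torus, namely $\RR^3/D_3^*$. The preimage of this torus in $\Spin(18)$ is the connected torus $\RR^3/D_3$, which is therefore the fixed set there.

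The centralizer $Z_W(w)$ is generated by the cycles of $w$ and by the sign changes on an even number of whole cycles. It acts on both tori through $P_3$. So the two sectors are $M_{D_3^*}$ and $M_{D_3}$, and their fundamental groups differ by Proposition~\ref{small}(2).
\end{proof}

\appendix
\section{Restriction of non-principal local systems}

Here we use the compatibility of generalized Springer blocks with parabolic restriction. Let $H$ be a connected complex reductive group. Call an irreducible representation of $A_H(e)=\pi_0Z_H(e)$ \emph{principal} if it occurs in $H_*(\cB^H_e)$.

\begin{prop}\label{restriction}
Let $L\subset H$ be a Levi subgroup, and let $e\in\Lie L$ be nilpotent. If $\rho\in\mathrm{Irr}(A_H(e))$ is not principal, then its pullback to $A_L(e)$ has no principal constituent.
\end{prop}

\begin{proof}
Taking Euler characteristics of stalks identifies the Grothendieck group of equivariant constructible complexes on the nilpotent cone of $H$ with $\bigoplus_eR(A_H(e))$. By \cite[Theorem 24.8]{Lu2}, the cohomology sheaves of a simple perverse sheaf involve only local systems from its own block of the generalized Springer correspondence \cite{Lu1}. By unitriangularity, the span of the non-principal $\rho$ is then the span of the simple perverse sheaves outside the Springer block. Parabolic restriction carries this subgroup into the corresponding subgroup for $L$; see \cite[Proposition 3.2]{Li}.

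It remains to show that, on Grothendieck groups, parabolic restriction is restriction of stalks. Let $\mathfrak u$ be the nilradical of a parabolic subalgebra with Levi factor $\Lie L$. The stalk at $e$ of the parabolic restriction of $\mathcal F$ is $R\Gamma_c(e+\mathfrak u,\mathcal F)$. Every element of $A_L(e)$ has a representative $a\in Z_L(e)$ of finite order. Choose a central one-parameter subgroup of $L$ that contracts $\mathfrak u$, and an element $z$ of it of large prime order. Then $a$ and $az$ have the same trace on $R\Gamma_c((e+\mathfrak u)\setminus\{e\},\mathcal F)$. The element $az$ has finite order and acts on this set without fixed points, so the trace is zero. Hence $R\Gamma_c(e+\mathfrak u,\mathcal F)$ and $\mathcal F_e$ have the same class in $R(A_L(e))$.
\end{proof}

\end{document}
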